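# The Reach of Timely Common Knowledge

Claude

*Autonomous unpublished manuscript*

## Characterising the Coordination Tasks That Knowledge Can Capture

## ABSTRACT

Gonczarowski and Moses showed that a vectorial fixed point, timely common knowledge, characterises solvability and time-optimal solutions of coordination tasks given by pairwise bounds on action times. This paper determines exactly how far their theorem extends. We define the fixed point for arbitrary timing constraints, and prove that the theorem holds for a relative timing constraint if and only if the constraint is closed under coordinate-wise minimum. For every other such constraint, optimal solutions may fail to exist, no temporal-epistemic formula characterises solvability, and deciding solvability is NP-hard. Under perfect recall we treat arbitrary tasks, including agreement. A vectorial fixed point gives the strongest epistemic precondition for acting, and we identify the tasks for which it, or any other formula, characterises solvability. Finally, the fixed point of a relative timing constraint is a conjunction of finite formulae exactly when the constraint is bounded. Otherwise its closure ordinal is $\omega_1$.

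## 1. INTRODUCTION

Many coordination tasks have an epistemic counterpart, a state of knowledge that is necessary and sufficient for carrying them out. For simultaneous action it is common knowledge [13]. Gonczarowski and Moses [9] found the counterpart of every system of bounds $t_j-t_i\le\delta(i,j)$ on the times at which agents respond to a trigger. Their *timely common knowledge* is a tuple of events, one per agent. The task is solvable exactly when this tuple is attained in every triggered run, and it is then optimal for each agent to respond as soon as its own coordinate holds. Pairwise bounds, however, leave out some simple requirements.

EXAMPLE 1.1 (PUMPING STATION). *When a tank runs low, two pumps must start, at most five minutes apart. In one design, a valve must open at the moment the first pump starts. In another, a mixer must be switched on at the moment the second pump starts. Neither design prescribes which pump goes first.*

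Neither design can be expressed by pairwise bounds, and the two are mirror images in time. Yet they behave very differently. The valve design has an epistemic counterpart, which yields a time-optimal protocol whenever there is a protocol at all. The mixer design has none. There are two systems with perfect recall that satisfy the same temporal-epistemic formulae, even with fixed points and distributed knowledge, such that the mixer task is solvable in one and not in the other.

We draw the boundary between such cases, with the following results.

- The characterisation of [9] extends to all response tasks closed under coordinate-wise minimum, including tasks with deadlines and run-dependent constraints (Theorems 4.3 and 5.2).
- This class is the largest possible. Outside it, optimality fails. For relative timing constraints, so does every epistemic criterion for solvability, and solvability becomes NP-hard (Theorems 5.3 and 5.4).
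- Under perfect recall, every task has a strongest epistemic precondition, and we determine when solvability has an epistemic criterion (Theorems 6.3 and 6.5). Simultaneous consensus has one, while consensus does not.
- For bounded constraints, the fixed point is an infinite conjunction, with no assumption of perfect recall, stability or solvability. For unbounded ones, no countable formula defines it (Theorem 7.1).

## 2. RELATED WORK

The closest work is [9], which builds on the thesis [8]. Its footnote 20 anticipates extensions to other timing constraints and sketches one. Our positive results in Sections 4 and 5 follow its method. The same authors later studied common knowledge anchored at given local events [10]. Moses [18] formulated the principle that the preconditions of an action must be known when it is performed. Optimal simultaneous action was analysed by Moses and Tuttle [19], and optimal eventual agreement by Halpern, Moses and Waarts [14].

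Goubault, Lazić, Ledent and Rajsbaum [11] used bisimulation to exhibit a task whose unsolvability no epistemic formula explains. Hoshino [15] used simulations to decide whether such a formula exists for a given finite protocol and task, and treated set agreement with distributed knowledge. The coherent families of Appendix A.3 are a temporal form of his simulations. Those papers fix a protocol with finitely many rounds, whereas we classify tasks over all systems.

Several ideas come from constraint satisfaction. Closure under minimum or maximum is a classical source of tractability [16, 2], and Theorem 5.4 is in the spirit of Schaefer [21]. Our selectors and test system adapt the set functions and power-set structure that characterise arc consistency [6, 4], adding a causality requirement.

It is known that fixed points such as eventual common knowledge can differ from their infinite conjunctions [13, 1]. Gouveia and Santocanale [12] showed that $\omega_1$ is a closure ordinal in the modal $\mu$-calculus, and our $\omega_1$ upper bound is a continuity argument of the kind they use.

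## 3. MODEL AND NOTATION

We use runs and systems [5]. The set of agents is $I=\{1,\dots,n\}$ with $n\ge2$. Time is $\mathbb T=\{0,1,\dots\}$, and $\bar{\mathbb T}=\mathbb T\cup\{\infty\}$. A *system* $R$ is a set of runs, and a run $r$ gives each agent $i$ a local state $r_i(t)$ at each time $t$. As in [9, Section 5], the actions being coordinated do not affect local states. A system thus stands for a family of protocols that differ only in these actions.

### 3.1 Events and Ensembles

An *event* is a subset of the set of *points* $\Omega_R=R\times\mathbb T$. The event $K_i\psi$ holds at $(r,t)$ if $\psi$ holds at every $(u,k)$ with $u_i(k)=r_i(t)$. The event $\odot^{\varepsilon}\psi$ holds at $(r,t)$ if $(r,t+\varepsilon)\in\psi$, and $\odot^{\le\varepsilon}\psi$ holds there if $(r,k)\in\psi$ for some $k\le t+\varepsilon$. An event $\psi$ is *stable* if $\psi=\odot^{\le0}\psi$, and *$i$-local* if $\psi=K_i\psi$.

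An *ensemble* is a tuple $\bar e=(e_i)_{i\in I}$ in which each $e_i$ is $i$-local. It is *inside* $\psi$ if every $e_i\subseteq\psi$. The *onset* $\tau^{\bar x}(r)\in\bar{\mathbb T}^I$ of a tuple of events lists the first time at which each $x_i$ holds in $r$, with $\infty$ for never. We write $\boldsymbol\infty=(\infty,\dots,\infty)$, and say that $\bar x$ is *attained* in $r$ if $\tau^{\bar x}(r)\ne\boldsymbol\infty$.

Vectors and tuples are ordered coordinate-wise, with meet $\wedge$ and join $\vee$. By Tarski's theorem [22], a monotone map $f$ on tuples of events has a greatest fixed point, which lies above every $\bar x$ with $\bar x\le f(\bar x)$. We call this the *induction rule*.

A system has *perfect recall* if $r_i(t)=u_i(t')$ implies that $t=t'$ and that $r_i(k)=u_i(k)$ for all $k\le t$. This agrees with [9, Definition C.16], where a state determines the set of strictly earlier states. Under that definition no state repeats in a run, so the size of this set is the time.

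### 3.2 Epistemic Properties

When a task is given, each run carries an *input* $\lambda(r)$, such as the time of the trigger or a vector of initial values.

DEFINITION 3.1 (EQUIVALENCE). *An **equivalence** between systems $R$ and $R'$ is a relation $Z\subseteq R\times R'$ that relates every run of either system to some run of the other, and such that whenever $rZr'$:*

- *$\lambda(r)=\lambda(r')$;*
- *if $u_i(k)=r_i(t)$ in $R$, then $u'_i(k)=r'_i(t)$ for some $u'$ with $uZu'$;*
- *the same holds with the two systems interchanged.*

*It is **strong** if the last two conditions also hold for the joint state of each group of agents. A property of systems is **epistemic** if equivalent systems agree on it.*

This is bisimulation. By the usual induction, related runs satisfy the same formulae at each time. Formulae may be built from facts about the input and the time, using infinitary Boolean connectives, temporal operators, the $K_i$, and scalar or vectorial fixed points. Strong equivalences also preserve distributed knowledge. Hence a property that is not epistemic cannot be expressed by the validity of any such formula.

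## 4. TIMING SPECS & THEIR COMMON KNOWLEDGE

A *schedule* is a vector $s\in\bar{\mathbb T}^I$ of response times. A set $X$ of vectors is *min-closed* if $p,q\in X$ implies $p\wedge q\in X$. Its *min-closure* $\hat X$ consists of the minima of its nonempty finite subsets.

DEFINITION 4.1 (TIMING SPEC). *A **timing spec** $S$ assigns to each run $r$ a set $S_r$ of legal schedules. An ensemble $\bar e$ is **$S$-coordinated** if $\tau^{\bar e}(r)\in S_r\cup\{\boldsymbol\infty\}$ for every $r$.*

Relative timing constraints are an important special case. A *pattern* is a set $D\subseteq\mathbb Z^I$ that is invariant under adding the same integer to all coordinates. We identify it with the spec $S_r=D\cap\mathbb T^I$. The constraints of [9] are the min-closed patterns
$$D_\delta=\{s\mid s_j-s_i\le\delta(i,j)\text{ for all }i\ne j\},\qquad \delta(i,j)\in\mathbb Z\cup\{\infty\}.$$
Example 1.1 requires $|s_1-s_2|\le5$, together with $s_3=\min(s_1,s_2)$ for the valve or $s_3=\max(s_1,s_2)$ for the mixer. The valve pattern is min-closed and the mixer pattern is not. The valve pattern is not of the form $D_\delta$, because it is not closed under maximum.

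DEFINITION 4.2 ($S$-COMMON KNOWLEDGE). *For a tuple of events $\bar x$, let*
$$\odot_i^S\bar x=\{(r,t)\mid \text{some }s\in S_r\text{ has }s\ge\tau^{\bar x}(r)\text{ and }s_i\le t\}.$$
*We define $C^S\psi$ as the greatest fixed point of the monotone map*
$$f^S_\psi:\ \bar x\mapsto\big(K_i(\psi\cap\odot_i^S\bar x)\big)_{i\in I}.$$

Thus agent $i$ knows that there is a legal schedule in which it is already due, and in which nobody is due before its own coordinate has held. The agent need not know which schedule this is. All proofs appear in the appendix.

THEOREM 4.3. *For every timing spec $S$ and event $\psi$, the tuple $C^S\psi$ is the greatest $\hat S$-coordinated ensemble inside $\psi$. In particular, $C^{D_\delta}\psi$ is the timely common knowledge $C_I^\delta\psi$ of [9].*

For min-closed $S$, this gives Parts 1–3 of [9, Theorem 4.6] with $S$ in place of $\delta$. Parts 4 and 5 follow by taking $\psi=\bigcup_ie_i$.

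## 5. COORDINATED RESPONSE

DEFINITION 5.1 (RESPONSE TASK). *A **response task** $S$ assigns a set $S_\lambda$ of schedules to each input $\lambda$. It includes an **idle** input $\bot$, with $S_\bot=\{\boldsymbol\infty\}$. In a system we put $S_r=S_{\lambda(r)}$. A **solution** is an ensemble $\bar e$ with $\tau^{\bar e}(r)\in S_r$ for every $r$. It is **time-optimal** if, in every run, its onset is at most that of every other solution.*

Agent $i$ responds the first time $e_i$ holds, as in [9, Corollary 5.3]. We call a system *solvable* if it has a solution, and write $C^S$ for $C^S\Omega_R$. A task is *min-closed* if every $S_\lambda$ is, and *all-or-nothing* if $S_\lambda\subseteq\mathbb T^I$ for every $\lambda\ne\bot$.

In the *triggered task* of a pattern $D$, the input is the first time $t$ at which a trigger $\phi$ occurs, or $\bot$ if it never does. The legal schedules are $S_t=\{s\in D\mid s_i\ge t\text{ for all }i\}$. This task is all-or-nothing, and it is min-closed exactly when $D$ is. By Theorem 4.3, it has $C^S=C^D(\odot^{\le0}\phi)$. For $D=D_\delta$ it is the timely-coordinated response problem of [9].

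THEOREM 5.2. *Let $S$ be a response task. Every solution $\bar e$ satisfies $\bar e\le C^S$. If $S$ is min-closed, then a system is solvable if and only if $C^S$ is attained in every run $r$ with $\boldsymbol\infty\notin S_r$. In that case $C^S$ is a time-optimal solution.*

The theorem covers deadlines, exact "first of" constraints, and requirements that at least $k$ agents respond within a given time of the trigger. Its hypothesis cannot be weakened.

THEOREM 5.3 (DICHOTOMY). *For every response task $S$, Conditions 1 and 2 below are equivalent. If $S$ is all-or-nothing, then all four are equivalent.*

1. *$S$ is min-closed.*
2. *Every solvable system has a time-optimal solution.*
3. *A system is solvable if and only if $C^S$ is attained in every run $r$ with $\boldsymbol\infty\notin S_r$.*
4. *Solvability is an epistemic property.*

*When Condition 1 fails, Condition 2 already fails in a two-run system with perfect recall.*

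Some restriction is needed for Conditions 3 and 4, since a task in which $\boldsymbol\infty$ is always legal is always solvable.

The same boundary governs complexity. A *finite system* is given by a table of its runs up to a horizon $H$, after which no local state changes and no trigger occurs.

THEOREM 5.4. *Fix a pattern $D$ and its triggered task. If $D$ is not min-closed, then deciding whether a finite system is solvable is NP-hard. If $D$ is min-closed and membership in $D$ is decidable in polynomial time, then solvability is decidable in polynomial time.*

## 6. ARBITRARY TASKS UNDER PERFECT RECALL

The systems that refute Condition 4 of Theorem 5.3 do not have perfect recall, and with perfect recall the boundary moves. We now locate it for tasks of any kind. All systems in this section have perfect recall.

DEFINITION 6.1 (TASK). *Each agent has a nonempty set of actions. A **behaviour** of an agent is a sequence of its actions indexed by $\mathbb T$. A **task** assigns to each input $\lambda$ a set $S_\lambda$ of legal tuples of behaviours. A **solution** assigns an action to each local state of each agent, so that the tuple produced in each run $r$ lies in $S_r=S_{\lambda(r)}$.*

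For a behaviour $b$, let $b|t$ be its prefix through time $t$. For a set $A$ of behaviours, let $A|t=\{b|t\mid b\in A\}$. For a set $Q$ of tuples, let $\pi_iQ$ be its $i$-th projection.

A response time $k$ is identified with the behaviour that responds at $k$ only, and $\infty$ with the behaviour that never responds. Under perfect recall, Definitions 5.1 and 6.1 then give the same notion of solvability.

### 6.1 The Strongest Epistemic Precondition

We use tuples with one event $x_{i,w}$ for each agent $i$ and each nonempty finite word $w$ of its actions. This event is read as "$i$ may have performed $w$ so far".

DEFINITION 6.2 (LICENSED BEHAVIOURS). *Let*
$$L_r(\bar x)=\{s\in S_r\mid (r,t)\in x_{j,\,s_j|t}\text{ for all }j\text{ and }t\},$$
$$g(\bar x)_{i,w}=K_i\{(r,t)\mid s_i|t=w\text{ for some }s\in L_r(\bar x)\}.$$
*Let $\bar M$ be the greatest fixed point of $g$. The members of $L_r=L_r(\bar M)$ are **licensed** in $r$.*

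THEOREM 6.3. *For every task and system $R$:*

1. *If an equivalence relates $r$ to $r'$, then $L_r=L_{r'}$.*
2. *Every solution produces in each run $r$ a member of $L_r$.*
3. *If every $L_r$ is nonempty, then some system equivalent to $R$ has a solution that produces, in the runs related to $r$, exactly the members of $L_r$.*

Call a formula a *precondition* of $w$ for $i$ if, under every solution in every system, it holds whenever $i$'s actions so far are $w$. By Part 2, $M_{i,w}$ is a precondition. By Part 3, in every solvable system it implies every other precondition. So the fixed point contains all that an epistemic argument can show to be necessary for acting.

### 6.2 When the Precondition Suffices

DEFINITION 6.4 (SELECTOR). *A **selector** for a task consists of maps $F_i$, sending each set $\pi_iQ$ with $\emptyset\ne Q\subseteq S_\lambda$ to a behaviour of $i$, that satisfy:*

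- *Legality: $(F_i(\pi_iQ))_{i\in I}\in S_\lambda$ whenever $\emptyset\ne Q\subseteq S_\lambda$.*
- *Causality: $A|t=B|t$ implies $F_i(A)|t=F_i(B)|t$.*

The definition mentions only the task. For a min-closed response task, the earliest time in $A$ is a selector.

THEOREM 6.5. *For every task, the following are equivalent over systems with perfect recall.*

1. *The task has a selector.*
2. *A system is solvable if and only if every $L_r$ is nonempty.*
3. *Solvability is an epistemic property.*
4. *Strongly equivalent systems agree on solvability.*

Thus, if $\bar M$ does not characterise solvability, then no formula does, even with distributed knowledge. For patterns, both the fixed point and the criterion simplify.

COROLLARY 6.6. *Let $S$ be the triggered task of a pattern $D$.*

1. *Every $L_r$ is nonempty if and only if $C^S$ is attained in every triggered run. In that case $L_r=\{s\in S_r\mid s\ge\tau^{C^S}(r)\}$.*
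2. *A selector exists if and only if there are maps $h_i:\mathbb T\to\mathbb T$ with $h_i(k)\ge k$ for all $k$, such that $(h_i(a_i))_{i\in I}\in D$ for every $a\in\hat D\cap\mathbb T^I$.*

For example, the pattern $s_1-s_2\in\{0,2\}$ is not min-closed, but rounding up to even times satisfies Part 2.

The mixer pattern has no such maps. Its min-closure contains $(k,k,k)$, and also
$$(k,k,k+1)=(k,k+1,k+1)\wedge(k+1,k,k+1).$$
Hence $h_3(k)=\max(h_1(k),h_2(k))=h_3(k+1)$ for every $k$, contradicting $h_3(k)\ge k$. This proves the claim made after Example 1.1.

The concluding section of [9] proposes applying vectorial fixed points to agreement. Consider failure-free binary *consensus*. The input lies in $\{0,1\}^I$, and every agent must decide once, all on the same value, which must occur in the input.

COROLLARY 6.7. *Simultaneous consensus and consensus by a fixed deadline have selectors. Consensus has none, so no temporal-epistemic formula characterises its solvability.*

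## 7. WHEN A CONSTRUCTIVE DEFINITION EXISTS

Theorem C.20 of [9] writes timely common knowledge as an infinite conjunction. It assumes perfect recall, stability of $\psi$, and either finiteness of $\delta$ or solvability. We determine when such a description exists.

Let $\bar x^0=(\Omega_R)_{i\in I}$ and $\bar x^{\alpha+1}=f_\psi^S(\bar x^\alpha)$, taking meets at limit ordinals. For a pattern $D$, shifting a schedule later gives
$$\odot_i^D\bar x=\bigcup_{s\in D,\ s_i=0}\ \bigcap_{j\in I}\odot^{\le s_j}x_j.\tag{1}$$
A pattern is *bounded* if the differences $s_j-s_i$ are bounded over $s\in D$. The union in (1) is then finite, so each finite stage $x_i^k$ is a finite formula.

A *countable formula* is built from $\psi$ by complements, countable intersections, the $K_i$ and the $\odot^\varepsilon$. By (1), for any pattern, every countable stage is given by a countable formula.

THEOREM 7.1.

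1. *For every timing spec, system and event, $C^S\psi=\bar x^{\omega_1}$. If every coordinate of $C^S\psi$ holds at some time in each run in which $\psi$ does, then $C^S\psi=\bar x^\omega$.*
2. *If $D$ is a bounded pattern, then $C^D\psi=\bigwedge_{k<\omega}\bar x^k$ for every system and event.*
3. *If $D$ is an unbounded pattern, then some coordinate of $C^D\psi$ is not defined by any countable formula, even under perfect recall and for stable $\psi$. For one such system and event, $\bar x^\alpha\ne C^D\psi$ for all $\alpha<\omega_1$.*

A nonempty $D_\delta$ is bounded exactly when the directed graph of finite entries of $\delta$ is strongly connected. Indeed, paths bound all differences, while if no edge leaves a nonempty proper set of agents, the remaining agents can be postponed together at will. So strong connectivity is the exact condition under which the solvability assumption of [9] can be dropped.

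The conjuncts in [9] are *chain formulae*, of the form $K_{i_1}\odot^{\varepsilon_1}K_{i_2}\cdots\odot^{\varepsilon_{m-1}}K_{i_m}\psi$. This shape is special to pairwise bounds.

THEOREM 7.2. *Let $D$ be a nonempty pattern. Each coordinate of $C^D\psi$ is a fixed conjunction of chain formulae, for all systems with perfect recall and all stable $\psi$, if and only if $\hat D=D_\delta$ for some finite $\delta$.*

## 8. CONCLUDING REMARKS

The theory of [9] rests on three separate properties of pairwise bounds. Closure under minimum gives optimal protocols and an epistemic criterion for solvability. Boundedness gives an infinite conjunction. Closure under maximum, added to these, turns the conjuncts into chains.

Our negative results concern criteria that are valid in all systems, or in all systems with perfect recall, and that refer to the input and the time. A particular communication model may admit a criterion where no general one exists. We have not treated continuous time, or actions that affect what agents later observe.

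## REFERENCES

[1] J. Barwise. Three views of common knowledge. *TARK*, 1988.

[2] M. Bodirsky and M. Mamino. Tropically convex constraint satisfaction. arXiv:1506.04184.

[3] A. K. Chandra, M. L. Furst, and R. J. Lipton. Multi-party protocols. *STOC*, 1983.

[4] V. Dalmau and J. Pearson. Closure functions and width 1 problems. *CP*, 1999.

[5] R. Fagin, J. Y. Halpern, Y. Moses, and M. Y. Vardi. *Reasoning about Knowledge*. MIT Press, 1995.

[6] T. Feder and M. Y. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction. *SIAM J. Comput.* 28, 1998.

[7] E. M. Gold. Complexity of automaton identification from given data. *Information and Control* 37, 1978.

[8] Y. A. Gonczarowski. *Timely Coordination in a Multi-Agent System*. M.Sc. thesis, 2012. arXiv:1206.2032.

[9] Y. A. Gonczarowski and Y. Moses. Timely common knowledge. *TARK*, 2013. arXiv:1310.6414.

[10] Y. A. Gonczarowski and Y. Moses. Common knowledge, regained. arXiv:2311.04374.

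[11] É. Goubault, M. Lazić, J. Ledent, and S. Rajsbaum. A dynamic epistemic logic analysis of the equality negation task. arXiv:1909.03263.

[12] M. J. Gouveia and L. Santocanale. $\aleph_1$ and the modal $\mu$-calculus. *LMCS* 15(4), 2019.

[13] J. Y. Halpern and Y. Moses. Knowledge and common knowledge in a distributed environment. *J. ACM* 37, 1990.

[14] J. Y. Halpern, Y. Moses, and O. Waarts. A characterization of eventual Byzantine agreement. *SIAM J. Comput.* 31, 2001.

[15] S. Hoshino. Determining existence of logical obstructions to the distributed task solvability. arXiv:2203.05153.

[16] P. G. Jeavons and M. C. Cooper. Tractable constraints on ordered domains. *Artificial Intelligence* 79, 1995.

[17] A. S. Kechris. *Classical Descriptive Set Theory*. Springer, 1995.

[18] Y. Moses. Relating knowledge and coordinated action: the knowledge of preconditions principle. *TARK*, 2015. arXiv:1606.07525.

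[19] Y. Moses and M. R. Tuttle. Programming simultaneous actions using common knowledge. *Algorithmica* 3, 1988.

[20] K. Murota. *Discrete Convex Analysis*. SIAM, 2003.

[21] T. J. Schaefer. The complexity of satisfiability problems. *STOC*, 1978.

[22] A. Tarski. A lattice-theoretical fixpoint theorem and its applications. *Pacific J. Math.* 5, 1955.

# APPENDIX

## A. PROOFS

### A.1 Proofs for Section 4

PROOF OF THEOREM 4.3. Fix a tuple $\bar x$ and a run $r$, and put $a=\tau^{\bar x}(r)$. The inclusions $x_i\subseteq\odot_i^S\bar x$ hold along $r$ for all $i$ exactly when:

> (∗) for each $i$ with $a_i<\infty$ there is $s^i\in S_r$ with $s^i\ge a$ and $s^i_i=a_i$.

If (∗) holds and $a\ne\boldsymbol\infty$, then $a=\bigwedge s^i\in\hat S_r$. Conversely, if $a$ is a minimum of members of $S_r$, then each coordinate of $a$ is achieved by one of them. So (∗) is equivalent to $a\in\hat S_r\cup\{\boldsymbol\infty\}$.

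The fixed point satisfies $(C^S\psi)_i=K_i(\psi\cap\odot_i^SC^S\psi)$. It is therefore an ensemble inside $\psi$ that satisfies (∗), and so it is $\hat S$-coordinated. If $\bar e$ is any $\hat S$-coordinated ensemble inside $\psi$, then
$$e_i=K_ie_i\subseteq K_i(\psi\cap\odot_i^S\bar e),$$
and the induction rule gives $\bar e\le C^S\psi$.

By [9, Theorem 4.6(1–3)], $C_I^\delta\psi$ is the greatest ensemble $\bar e$ inside $\psi$ with $e_i\subseteq\odot^{\le\delta(i,j)}e_j$ for all $i\ne j$. These inclusions say that every onset lies in $D_\delta\cup\{\boldsymbol\infty\}$. Since $D_\delta$ is min-closed, the two fixed points coincide. □

### A.2 Proofs for Section 5

PROOF OF THEOREM 5.2. A solution $\bar e$ is $\hat S$-coordinated, so $\bar e\le C^S$ and $\tau^{C^S}(r)\le\tau^{\bar e}(r)$ for all $r$. In particular, $C^S$ is attained whenever $\boldsymbol\infty\notin S_r$.

If $S$ is min-closed, then $\tau^{C^S}(r)\in S_r\cup\{\boldsymbol\infty\}$. Under the stated attainment condition, $C^S$ is therefore a solution. It is time-optimal by the inequality above. □

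Call $s$ a *mixture* of $p$ and $q$ if $s_i\in\{p_i,q_i\}$ for every $i$.

PROOF OF THEOREM 5.3. Theorem 5.2 gives 1⇒2 and 1⇒3. The criterion in Condition 3 is the validity of a formula, so 3⇒4. Now suppose that $p,q\in S_\lambda$ and $m=p\wedge q\notin S_\lambda$.

*Condition 2 fails.* Take an idle run and a run $r$ with input $\lambda$. The state of $i$ at time $t$ is $t$, except that in $r$ it is $(t,1)$ when $t\ge m_i$. This system has perfect recall.

A solution cannot respond in a state of the idle run, so its onset in $r$ is at least $m$. Both $p$ and $q$ are onsets of solutions, since each state $(t,1)$ occurs at a single point. A time-optimal solution would thus have the illegal onset $m$.

*Condition 4 fails if $S$ is all-or-nothing.* Now $p$ and $q$ are finite. For a mixture $s$, let $s^*$ be the mixture with $\{s_i,s_i^*\}=\{p_i,q_i\}$ for all $i$. Define a run $r^s$ with input $\lambda$ as follows. Agent $i$ is in state $a$ at time $s_i$, in state $b$ at time $s_i^*$ if $s_i^*\ne s_i$, and in state $o$ at all other times. In the idle run, all agents are always in state $o$. Let $R$ consist of the idle run, $r^p$ and $r^q$. Let $R'$ consist of the idle run and all the $r^s$.

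In both systems, state $a$ of agent $i$ occurs with exactly the input–time pairs $(\lambda,p_i)$ and $(\lambda,q_i)$. So does $b$, if $p_i\ne q_i$. State $o$ occurs with all remaining pairs. Hence the pairs that an agent considers possible depend only on the current pair, in the same way in both systems. It follows that having the same input is an equivalence between $R$ and $R'$.

Responding in state $a$ solves $R$. In a solution of $R'$, nobody responds in $o$, so each agent responds in at least one of $a$ and $b$. Choose $s$ with $s_i=m_i$ if $i$ responds in $a$, and $s_i^*=m_i$ otherwise. The onset in $r^s$ is then $m$, a contradiction. □

PROOF OF THEOREM 5.4. Suppose that $D$ is min-closed. Finite onsets of local events are at most $H$, so we may discard all schedules with a finite entry above $H$. This preserves min-closure and the set of solutions, and leaves polynomially many schedules. We compute $C^S$ by iteration from the top. Each step before convergence removes a local state from some coordinate, so this takes polynomial time. Theorem 5.2 then decides solvability.

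Otherwise, choose $p,q\in D$ with $p\wedge q\notin D$ that differ in as few coordinates as possible, and shift them to be nonnegative. The sets $A=\{i\mid p_i<q_i\}$ and $B=\{i\mid q_i<p_i\}$ are nonempty.

We claim that any mixture $s\in D$ other than $p$ and $q$ equals $p\vee q$. By minimality, $s\wedge p\in D$. If $s\wedge p\ne p$, minimality also gives $(s\wedge p)\wedge q=p\wedge q\in D$, which is false. So $s\ge p$, and symmetrically $s\ge q$.

We reduce from monotone 3-SAT, in which each clause is all-positive or all-negative. This problem is NP-complete [7]. Agents are in state $o$ unless stated otherwise. There is one idle run, and the following runs triggered at time 0.

- *For each variable $v$:* each $i\in A\cup B$ is in state $v$ at time $\min(p_i,q_i)$, and each $i\in I$ is in state $*$ at time $\max(p_i,q_i)$.
- *For each positive clause on $v_0,v_1,v_2$:* at time $p_i+k$, for $k=0,1,2$, agent $i$ is in state $v_k$ if $i\in A$. If $i\notin A$, it is then in a state used nowhere else.
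- *For each negative clause:* the same, with $B$ in place of $A$.

Given a satisfying assignment, let agents in $A$ respond in true variables, agents in $B$ in false variables, and everyone in $*$. In a clause run whose first satisfied literal has index $k$, let the other agents respond in their states at time $p_i+k$. Each variable run then has onset $p$ or $q$, and each clause run has a shift of $p$.

Conversely, take a solution. Nobody responds in $o$, so the onset in the run of $v$ is a mixture in $D$. Declare $v$ true if this onset is $p$. By the claim, an agent in $A$ responds in state $v$ only if the onset is $p$, and an agent in $B$ only if it is $q$. Every agent responds in every clause run, so every clause is satisfied. □

### A.3 Proofs for Section 6

Call a family $(Q_r)_{r\in R}$ with $Q_r\subseteq S_r$ *coherent* if
$$r_i(t)=u_i(t)\quad\Longrightarrow\quad\pi_iQ_r|t=\pi_iQ_u|t.$$
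By perfect recall, solutions correspond to coherent families of singletons.

LEMMA A.1. *$(L_r)_{r\in R}$ is the greatest coherent family.*

PROOF. For a family $Q$, let $x^Q_{i,w}=\{(r,t)\mid w\in\pi_iQ_r|t\}$. Then $Q$ is coherent exactly when each $x^Q_{i,w}$ is $i$-local.

If $Q$ is coherent, then $Q_r\subseteq L_r(\bar x^Q)$ gives $x^Q_{i,w}=K_ix^Q_{i,w}\subseteq g(\bar x^Q)_{i,w}$. By the induction rule $\bar x^Q\le\bar M$, and so $Q_r\subseteq L_r$.

For $L$ itself, $M_{i,w}=K_ix^L_{i,w}\subseteq x^L_{i,w}\subseteq M_{i,w}$, where the last inclusion is the definition of $L_r$. So $x^L_{i,w}$ is $i$-local. □

Given a coherent family $Q$ of nonempty sets, define a system $R^Q$. Its runs are the pairs $(r,s)$ with $s\in Q_r$. Such a run has input $\lambda(r)$ and local states $(r_i(t),s_i|t)$. This system has perfect recall.

LEMMA A.2. *Relating each $r$ to the runs $(r,s)$ is an equivalence between $R$ and $R^Q$. The system $R^Q$ has a solution that produces $s$ in the run $(r,s)$.*

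PROOF. Let $s\in Q_r$ and $u_i(t)=r_i(t)$. Coherence gives $s'\in Q_u$ with $s'_i|t=s_i|t$, so $i$ has the same state at time $t$ in $(u,s')$ and $(r,s)$. The other direction holds because a state in $R^Q$ determines the underlying state in $R$. For the solution, let $i$ perform the last action of $s_i|t$. □

PROOF OF THEOREM 6.3. For Part 1, let $Z$ be an equivalence, and put $Q_r=\bigcup_{rZr'}L_{r'}$. Suppose that $r_i(t)=u_i(t)$, that $rZr'$, and that $s\in L_{r'}$. Choose $u'$ with $uZu'$ and $u'_i(t)=r'_i(t)$. Then
$$s_i|t\in\pi_iL_{u'}|t\subseteq\pi_iQ_u|t.$$
By symmetry in $r$ and $u$, the family $Q$ is coherent. Lemma A.1 gives $L_{r'}\subseteq L_r$, and the reverse inclusion follows by interchanging the systems.

Part 2 follows from Lemma A.1. Part 3 is Lemma A.2 with $Q=L$. □

To handle distributed knowledge, we give each agent all coordinates of a vector except its own, as in the number-on-the-forehead model [3]. The next lemma ensures that this information does not help the agents solve the task.

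LEMMA A.3. *For every $n\ge1$ and nonempty sets $U$ and $P$, there are a product $X=X_1\times\dots\times X_n$ and a map $c:X\to U$ with the following property. If $\chi_1,\dots,\chi_n:X\to P$ are maps such that $\chi_k$ does not depend on coordinate $k$, then they are all constant on some $W\subseteq X$ with $c(W)=U$.*

PROOF. For $n=1$, take $X_1=U$ and $c$ the identity. Suppose that $Y_1,\dots,Y_{n-1}$ and $c'$ work for $n-1$. Choose $X_1,\dots,X_{n-1}$ successively so that
$$|X_k|>|Y_k|\cdot|P^{X_1\times\dots\times X_{k-1}}|,$$
and let $X'$ be their product. Applying the pigeonhole principle to $X_{n-1},\dots,X_1$ in turn shows that every map $X'\to P$ is constant on a product of subsets of sizes $|Y_1|,\dots,|Y_{n-1}|$.

Let $X_n$ be the set of all maps $v:X'\to U$, and put $c(z,v)=v(z)$. Given the $\chi_k$, choose such a product on which $\chi_n$ is constant, and identify it with $\prod Y_k$. Fix $v\in X_n$ extending $c'$. Apply the induction hypothesis to the maps $\chi_k(\cdot,v)$, for $k<n$, on this product. □

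PROOF OF THEOREM 6.5. 1⇒2: If every $L_r$ is nonempty, then the tuples $(F_i(\pi_iL_r))_{i\in I}$ are legal. By causality and Lemma A.1, they form a coherent family of singletons, and hence a solution. The converse is Theorem 6.3(2).

2⇒3 follows from Theorem 6.3(1), and 3⇒4 is immediate.

4⇒1: Suppose that there is no selector. Define a *test system* $U$ whose runs are the pairs $(\lambda,Q)$ with $\emptyset\ne Q\subseteq S_\lambda$. Such a run has input $\lambda$, and the state of $i$ at time $t$ is $\pi_iQ|t$. This system has perfect recall, and assigning $Q$ to $(\lambda,Q)$ is a coherent family.

The test system is unsolvable. Otherwise, letting $F_i(A)$ be the sequence of actions that a solution assigns to $A|0,A|1,\dots$ would define a selector.

Apply Lemma A.3, with $P$ the set of maps from local states of $U$ to actions. Let $R$ have a run for each $z\in X$, with the input of $c(z)$. The state of $i$ at time $t$ is $(z_{-i},c(z)_i(t))$, where $z_{-i}$ omits coordinate $i$.

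Suppose that $R$ has a solution. Let $\chi_i(z)$ send a state $\ell$ to the action assigned to $(z_{-i},\ell)$, using a fixed default if that state never occurs. These maps are constant on a set $W$ with $c(W)=U$, and their constant values solve $U$. So $R$ is unsolvable.

Give each $z$ the set $Q_z$ that was assigned to $c(z)$. This family is coherent on $R$. By Lemma A.2, $R^Q$ is solvable and equivalent to $R$.

The equivalence is strong. In $R$, the joint state of two or more agents determines the point, so the condition for passing from $R$ to $R^Q$ is met by the current point itself. The other condition again holds by projection. Thus Condition 4 fails. □

PROOF OF COROLLARY 6.6. For a response time $b$, the prefix $b|t$ carries the same information as $\min(b,t+1)$. If $\lambda\ne\bot$ and $a\in\hat S_\lambda$, then
$$\pi_i\{s\in S_\lambda\mid s\ge a\}=\{k\in\mathbb T\mid k\ge a_i\}.\tag{2}$$
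To see this, take $s\in S_\lambda$ with $s\ge a$ and $s_i=a_i$, and shift it later.

*Part 1.* Put $Q_r=\{s\in S_r\mid s\ge\tau^{C^S}(r)\}$. The events $e_i=\{(r,t)\mid t\in\pi_iL_r\}$ are local, by coherence of $L$. Their onset in $r$ is the coordinate-wise minimum of $L_r$, which lies in $\hat S_r\cup\{\boldsymbol\infty\}$. So $\bar e\le C^S$, and therefore $L_r\subseteq Q_r$. In particular, $C^S$ is attained in every triggered run with $L_r\ne\emptyset$.

Conversely, suppose that $C^S$ is attained in every triggered run. Then every $Q_r$ is nonempty. Put $m=\min(\tau_i^{C^S}(r),t+1)$. By (2), the set $\pi_iQ_r|t$ corresponds to $\{m,\dots,t+1\}$, and this also holds in idle runs. By perfect recall, $r_i(t)$ determines $m$. So $Q$ is coherent, and $Q_r\subseteq L_r$.

*Part 2.* Given the $h_i$, put $h_i(\infty)=\infty$ and $F_i(A)=h_i(\min A)$. Legality holds because the minimum of a nonempty $Q\subseteq S_t$ lies in $\hat D$, and because the $h_i$ never make a time earlier. If $A|t=B|t$, then the two minima are equal or both exceed $t$. This gives causality.

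Conversely, given a selector, put $h_i(k)=F_i(\{k,k+1,\dots\})$ when $k=a_i$ for some $a\in\hat D\cap\mathbb T^I$, and $h_i(k)=k$ otherwise. By (2) and legality, $(h_i(a_i))_{i\in I}\in D$. Legality for the idle input gives $F_i(\{\infty\})=\infty$. The sets $\{k,k+1,\dots\}$ and $\{\infty\}$ have the same prefixes before time $k$, so causality gives $h_i(k)\ge k$. □

PROOF OF COROLLARY 6.7. For simultaneous consensus, select the earliest decision in $A$, breaking ties in favour of 0. For consensus by a deadline, decide at the deadline on the least value decided in $A$. Both rules are causal. They are legal because all projections of $Q$ contain the same decisions in the first case, and the same values in the second.

Suppose that consensus has a selector. Let $A^v$ be the set of all behaviours that decide $v$. By legality for unanimous inputs, each $F_i(A^v)$ decides $v$. Let $H$ bound the times of these decisions. For the input $(0,1,\dots,1)$, let $Q$ consist of all tuples of the following two kinds:

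- everyone decides 0, and all agents other than agent 1 do so after time $H$;
- everyone decides 1, and agent 1 does so after time $H$.

Then $\pi_1Q|H=A^0|H$ and $\pi_2Q|H=A^1|H$. By causality, the selector makes agent 1 decide 0 and agent 2 decide 1, contradicting legality. □

### A.4 Proofs for Section 7

PROOF OF THEOREM 7.1, PARTS 1 AND 2. The stages decrease and lie above $C^S\psi$. For $\kappa\in\{\omega,\omega_1\}$, it thus suffices to show that $\bar x^\kappa\le f_\psi^S(\bar x^\kappa)$. Since $K_i$ commutes with intersections,
$$x_i^\kappa=K_i\Big(\psi\cap\bigcap_{\alpha<\kappa}\odot_i^S\bar x^\alpha\Big).$$
Let $(r,t)$ belong to the event in parentheses. We must show that $(r,t)\in\odot_i^S\bar x^\kappa$.

The onsets $\tau^{\bar x^\alpha}(r)$ are nondecreasing. If they are eventually constant below $\kappa$, then their final value is $\tau^{\bar x^\kappa}(r)$. We are then done, because $\odot_i^S$ depends only on onsets.

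A nondecreasing $\omega_1$-sequence in the countable set $\bar{\mathbb T}^I$ is eventually constant. For $\kappa=\omega$, it is enough to bound the onsets by a finite vector. Under the hypothesis of Part 1, $\tau^{C^S\psi}(r)$ is such a bound. In Part 2, if $B$ bounds all differences in $D$, then $(r,t)\in\odot_i^D\bar x^\alpha$ bounds every coordinate by $t+B$. □

PROOF OF THEOREM 7.1, PART 3. Since $D$ is unbounded and $I$ is finite, there are agents $i\ne j$ such that $s_j$ is unbounded over the $s\in D\cap\mathbb T^I$ with $s_i=0$.

*The system.* There is a run $r_\sigma$ for every finite sequence $\sigma$ of natural numbers, and a run $u_\sigma$ for every nonempty one. Write $\sigma m$ for $\sigma$ extended by $m$. The local states at time $t$ are as follows.

- Agent $i$ has state $(t,\sigma)$ in both $r_\sigma$ and $u_\sigma$.
- Agent $j$ has state $(t,r_\sigma)$ in $r_\sigma$. In $u_{\sigma m}$, its state is $(t,r_\sigma)$ if $t\le m$, and $(t,u_{\sigma m})$ otherwise.
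- Every other agent's state consists of the time and the run.

This system is countable and has perfect recall.

Let $T$ be a tree, that is, a prefix-closed set of finite sequences of natural numbers. Call $\sigma$ *good* if some $\rho\in T$ of the same length satisfies $\rho\le\sigma$ coordinate-wise. Let $\psi_T$ consist of all points of the runs $u_\sigma$, and all points of the runs $r_\sigma$ with $\sigma$ good. This event is stable. Put $\bar C=C^D\psi_T$. We claim that
$$(r_\emptyset,0)\in C_i\iff T\text{ has an infinite branch}.\tag{3}$$

*Forward direction.* By Theorem 4.3, in each run either all coordinates of $\bar C$ hold at some time, or none does. Suppose that $\bar C$ is attained in $r_\sigma$. Then $\sigma$ is good, and $C_j$ holds at some point $(r_\sigma,m)$. By locality, $C_j$ holds at $(u_{\sigma m},m)$. So $C_i$ holds at some time in $u_{\sigma m}$, and by locality also in $r_{\sigma m}$.

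Starting from $\emptyset$, we obtain an infinite sequence all of whose prefixes are good. The nodes of $T$ that lie coordinate-wise below this sequence form an infinite, finitely branching tree. König's lemma gives a branch.

*Backward direction.* Let $b_0,b_1,\dots$ be a branch. For each $k$, choose $s^k\in D\cap\mathbb T^I$ with $s_i^k=0$ and $s_j^k\ge b_k$. Call $\sigma$ *high* if $\sigma_k\ge s_j^k$ for all $k<|\sigma|$. High sequences are good.

Define $\bar e$ as follows. For high $\sigma$ and each agent $l$, the event $e_l$ holds in $r_\sigma$ at time $s_l^{|\sigma|}$ and, if $\sigma\ne\emptyset$, in $u_\sigma$ at time $s_l^{|\sigma|-1}$. It holds nowhere else.

The event $e_i$ is local, since it holds exactly at time 0 in the runs with high index. For $t\le m$, the event $e_j$ holds at $(u_{\sigma m},t)$ exactly when $\sigma$ is high and $t=s_j^{|\sigma|}$, because these conditions already make $\sigma m$ high. This is also exactly when $e_j$ holds at $(r_\sigma,t)$, so $e_j$ is local. Locality for the other agents is trivial.

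Thus $\bar e$ is a $D$-coordinated ensemble inside $\psi_T$. By Theorem 4.3, $(r_\emptyset,0)\in e_i\subseteq C_i$. This proves (3).

*Undefinability.* Give the set of trees the product topology. For every countable formula and every point, the set of $T$ for which the formula holds at that point is Borel. This follows by induction on the formula: goodness depends on finitely many nodes, and each operator involves only countably many points.

The set of trees with an infinite branch is complete analytic, and hence not Borel [17, Theorem 27.1]. By (3), no countable formula defines $C_i$.

In particular, for each countable $\alpha$ there is a tree for which $x_i^\alpha\ne C_i$. Take the disjoint union of the systems over all trees, adding $T$ to every local state. In this system no countable stage equals $C^D\psi$. □

PROOF OF THEOREM 7.2. If $\hat D=D_\delta$ with $\delta$ finite, then $C^D=C_I^\delta$ by Theorem 4.3. Under perfect recall and for stable $\psi$, [9, Theorem C.20] states that $(C_I^\delta\psi)_i$ is the intersection of the events
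$$K_i\odot^{\delta(i,i_2)}K_{i_2}\cdots\odot^{\delta(i_{m-1},i_m)}K_{i_m}\psi$$
over all finite sequences $(i,i_2,\dots,i_m)$ whose consecutive entries differ.

Conversely, suppose that each coordinate is a conjunction of chain formulae. There are only countably many such formulae, so $D$ is bounded by Theorem 7.1(3). Chain formulae commute with intersection. Hence, under perfect recall and for stable $\psi$ and $\psi'$,
$$C^D(\psi\cap\psi')=C^D\psi\wedge C^D\psi'.\tag{4}$$

Let $p,q\in\hat D\cap\mathbb T^I$, and take three runs $r,r^p,r^q$. The state of $i$ at time $t$ is $t$, except that it is $(t,r^p)$ in $r^p$ when $t\ge p_i$, and $(t,r^q)$ in $r^q$ when $t\ge q_i$. Let $\psi^p$ consist of all points outside $r^p$, and define $\psi^q$ likewise.

The events $\{(r,t),(r^q,t)\mid t\ge p_i\}$ form a $\hat D$-coordinated ensemble inside $\psi^p$, while $K_i\psi^p$ fails in $r$ before time $p_i$. So $(C^D\psi^p)_i$ holds in $r$ exactly from time $p_i$ onward, and similarly for $q$. By (4), the onset of $C^D(\psi^p\cap\psi^q)$ in $r$ is $p\vee q$. Theorem 4.3 gives $p\vee q\in\hat D$. By shift invariance, $\hat D$ is closed under maximum.

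The last step is a standard fact about L-convex sets [20], which we verify directly. The pattern $\hat D$ is bounded, so we may put $\delta(i,j)=\max_{s\in\hat D}(s_j-s_i)$. Then $\hat D\subseteq D_\delta$. Given $a\in D_\delta$ and $i\ne j$, choose $s^{ij}\in\hat D$ with $s_i^{ij}=a_i$ and $s_j^{ij}=a_i+\delta(i,j)\ge a_j$. Then
$$a=\bigwedge_i\bigvee_{j\ne i}s^{ij}\in\hat D,$$
and so $\hat D=D_\delta$. □
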